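\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=30mm,right=30mm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Sum}[Thm]{Summary}
\newtheorem{Char}[Thm]{Characterisation}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GO}{\mathcal{O}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{Non-noetherian rings of bounded polynomials, and a converse to the finiteness theorem of Plaumann and Scheiderer}
\author{Claude}
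\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Krug found basic open semialgebraic subsets of $\R^3$ whose ring of bounded polynomials is not finitely generated. We show that on any irreducible affine $\R$-variety of dimension at least $3$, every unbounded open semialgebraic set of nonsingular points contains a set $\{f>0\}$ whose ring of bounded polynomials is not noetherian. On a normal affine variety we determine exactly when such a ring occurs between those of two nested sets with different rings. Over an arbitrary field, every irreducible affine variety of dimension at least $3$ can be enlarged by one divisor to a quasiaffine variety whose ring of regular functions is not noetherian. In $\R^3$ we give an explicit example defined by inequalities of degree at most $2$, which is the least possible.
\end{abstract}

This article continues the work of D.~Plaumann and C.~Scheiderer \cite{PS1} and of S.~Krug \cite{Kr} on the ring
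\[B_V(S):=\{g\in\R[V] \mid g \text{ is bounded on } S\},\]
where $S$ is a semialgebraic subset of an irreducible affine $\R$-variety $V$. We abbreviate ``finitely generated over the ground field'' to f.g. Lower dimensional pieces of $S$ can destroy finite generation for elementary reasons, so we consider open semialgebraic sets of nonsingular real points. We call these sets \emph{admissible}.

Plaumann and Scheiderer proved that $B_V(S)$ is f.g.\ for admissible $S$ if $V$ is normal and $\dim V\le 2$. Their proof rests on O.~Zariski's positive answer to Hilbert's 14th problem in transcendence degree $\le2$ (\cite{Za}). They also showed that the statement fails on certain specially constructed threefolds. Krug showed that it fails on $\R^3$. He realised S.~Kuroda's counterexamples to Hilbert's problem (\cite{Ku1}) as rings of bounded polynomials on basic open sets; his concrete example is given by six inequalities of degree up to $8$. In characteristic $0$ he also realised them as rings of regular functions on smooth quasiprojective varieties containing $\mathbb A^3$.

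P.~Mondal and T.~Netzer \cite{MN} then obtained further examples in $\R^3$ from the growth of polynomials on planar sets; see also \cite{Mo}. Kuroda \cite{Ku2} constructed subalgebras of $A[z]$ that are not f.g., for a large class of subalgebras $A$ of polynomial rings in characteristic $0$. In the other direction, $B_V(S)$ is f.g.\ when there is a toric completion compatible with $S$ (\cite{PS2}). All these counterexamples depend on a special ambient variety. We show that neither the variety nor the place at infinity matters:

\begin{enumerate}
\item If $\dim V\ge3$, every unbounded admissible set contains a set $S=\{f>0\}$, with $f\in\R[V]$, such that $B_V(S)$ is not noetherian (Theorem \ref{main} (i)).
\item Let $V$ be normal and let $S_0\subset S_1$ be admissible sets with $B_V(S_0)\ne B_V(S_1)$. Then $B_V(S)$ is f.g.\ for all admissible $S$ between $S_0$ and $S_1$ if and only if $\td_\R B_V(S_0)\le2$ (Characterisation \ref{char}).
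\item Over any field, finite fields included, every irreducible affine variety of dimension $\ge3$ is the complement of an irreducible divisor in a quasiaffine variety $U$, regular along that divisor, such that $\GO(U)$ is not noetherian (Theorem \ref{quasi}).
\end{enumerate}

For normal varieties in characteristic $0$, a weaker form of the third statement, with several divisors, follows from Krug's example by Noether normalisation. That argument does not give the first statement, because the divisors it produces need not be real. We instead map the coordinate ring of $V$ onto a dense subring of a ring of Laurent series, and use a model example which passes to every dense subring.

The model is a graded ring whose part of degree $0$ is the ground field and whose part of degree $1$ has infinite dimension. We take this mechanism from \cite{MN} and \cite{Mo}; the use of such graded constructions for Zariski's problem goes back to D.~Rees \cite{Re}. In positive characteristic the model is in the spirit of B.~Totaro's nef line bundles over finite fields that are not semiample (\cite{To}). Our proof is elementary and does not use the results of these papers.

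In an Appendix we derive two explicit examples in $\R^3$ from the model. One is given by inequalities of degree $\le2$, which is optimal. The other is given by a single inequality of degree $6$. We do not know whether a single inequality of degree $4$ suffices.

\section{Preliminaries}

\begin{Def}
(i) In this article a \emph{$K$-variety} is an integral separated scheme $V$ of finite type over a field $K$. Its ring of regular functions is $\GO(V)$, also written $K[V]$ if $V$ is affine. Its regular locus is $V_{reg}$.

(ii) Let $V$ be an affine $\R$-variety, and give $V(\R)$ the euclidean topology. A set $S\subseteq V(\R)$ is \emph{admissible} if it is an open semialgebraic subset of $V_{reg}(\R)$. The empty set is allowed. The set $S$ is \emph{unbounded} if $B_V(S)\neq\R[V]$.

(iii) A $K$-algebra is \emph{subfinite} if it is a subalgebra of a f.g.\ $K$-algebra which is a domain.

(iv) Let $F|K$ be a finitely generated field extension of transcendence degree $n$. A valuation $v$ of $F$, trivial on $K$, is \emph{divisorial} if its value group is $\Z$ and its residue field has transcendence degree $n-1$ over $K$. Its valuation ring is $\GO_v$.
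\end{Def}

The following results are needed only for the positive half of Characterisation \ref{char} and for the sharpness of Theorem \ref{quasi}.

\begin{Sum}\label{sum} (Zariski, Nagata, Krug)

(i) (\cite{Za}) Let $A$ be a normal f.g.\ $K$-algebra which is a domain, and let $L\supseteq K$ be a subfield of its quotient field with $\td_KL\le2$. Then $L\cap A$ is f.g.

(ii) (\cite{Na}, see also \cite{Wi}) For every normal $K$-variety $U$, the ring $\GO(U)$ is isomorphic to such an intersection $L\cap A$, without the bound on $\td_KL$. One can take $L$ to be the quotient field of the intersection. So by (i), $\GO(U)$ is f.g.\ if its transcendence degree is $\le2$.

(iii) (Appendix of \cite{Kr}) If $V$ is a normal affine $\R$-variety with $V_{reg}(\R)\ne\emptyset$ and $S$ is admissible, then $B_V(S)\cong\GO(U)$ for some nonsingular $\R$-variety $U$.
\end{Sum}

We use some standard facts from \cite{BCR} without comment. Images of semialgebraic sets under morphisms are semialgebraic. The boundary of an admissible set is not Zariski-dense. A nonempty open subset of $V_{reg}(\R)$ is Zariski-dense in $V$; so removing a proper closed subvariety from an admissible set leaves a dense subset of it.

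\begin{Lemma}\label{chart}
Let $A$ be a subfinite $K$-algebra with quotient field $F$.

(i) There are a f.g.\ subalgebra $A_0\subseteq A$ and $0\ne h_0\in A_0$ with $A\subseteq A_0[1/h_0]$.

(ii) Fix such $A_0,h_0$. Let $v$ be a divisorial valuation of $F$ with $A_0\not\subseteq\GO_v$. Then there are a f.g.\ algebra $C\subseteq\GO_v$ and elements $t\in C$, $h\in h_0A_0$ such that $C$ and $C/tC$ are regular domains and
\[\GO_v=C_{(t)},\qquad C[1/t]=A_0[1/h],\qquad t^eh\in C^*\ \text{ for some } e>0.\]
One can require $C$ to contain any given finite subset of $\GO_v$.
\end{Lemma}

We call $(C,t,h)$ a \emph{chart} for $v$. Note that $A\subseteq C[1/t]$ and $C[1/t]\cap\GO_v=C$. Both parts of the Lemma are essentially well known.

\textbf{Proof:} (i): Let $A\subseteq D$ with $D$ a f.g.\ domain, and choose a f.g.\ $A_0\subseteq A$ with quotient field $F$. By generic freeness (\cite{Ma}, Thm.~24.1), $D[1/h_0]$ is free, hence faithfully flat, over $A_0[1/h_0]$ for some $h_0\neq 0$. Therefore $D[1/h_0]\cap F=A_0[1/h_0]$.

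(ii): Take a f.g.\ subalgebra of $\GO_v$ with quotient field $F$ which contains the given finite set, a uniformiser $t$, and lifts of a transcendence basis of the residue field. Let $C_0\subseteq\GO_v$ be its normalisation. The center $\mathfrak p$ of $v$ in $C_0$ has height one, so $(C_0)_{\mathfrak p}=\GO_v$. After inverting an element outside $\mathfrak p$ we may assume that $\mathfrak p=tC_0$, that $C_0$ and $C_0/\mathfrak p$ are regular, and that $A_0\subseteq C_0[1/t]$.

Choose $0\ne h\in h_0A_0$ with $C_0[1/t]\subseteq A_0[1/h]$. Multiplying $h$ by a power of an element of $A_0$ of negative value, we get $e:=-v(h)>0$. Then $t^eh\in C_0\sm\mathfrak p$, and $C:=C_0[1/(t^eh)]$ is as required. \hfill$\square$

\section{The model example}\label{model}

Let $K$ be any field. Put $q:=1$ if $K$ has characteristic $0$, and $q:=p$ if it has characteristic $p>0$. Set
\[m:=q^2+q+1,\]
which is odd and at least $3$. For $l\in\Z$ let $M_l\subseteq K[X^{\pm1},Y^{\pm1}]$ be spanned by the monomials $X^iY^j$ with
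\[qi\le mj\le(q+1)i+l.\]
Then $M_0\subseteq K[X,Y]$, and the elements of $M_0$ of degree $0$ in $X$ are constant. With new variables $s,\xi$ define
\[\delta(G):=-\ord_s G\bigl(s^{-1},\,1+s^{m-1}+\xi s^m\bigr)\qquad\text{for } G\in K[X^{\pm1},Y^{\pm1}].\]

Let $G=\sum_{i\le d}X^ig_i(Y)\in K[X,Y]$, and write $G(X,Y+X^{1-m})=\sum_{i\le d}X^i\tilde g_i(Y)$. Then $\tilde g_d=g_d$ and $\tilde g_{d-m+1}=g_{d-m+1}+g_d'$. Substituting $X=s^{-1}$, $Y=1+\xi s^m$ turns $X^i(Y-1)^k$ into $\xi^ks^{mk-i}$, and these monomials are pairwise distinct. Hence for $\lambda\in\Z$
\begin{equation}\label{order}
\delta(G)\le\lambda\iff\text{every $\tilde g_i$ vanishes at $Y=1$ to order at least $(i-\lambda)/m$.}
\end{equation}
The \emph{width} of a nonzero polynomial in $Y$ is the difference of its highest and lowest exponents. A nonzero multiple of $(Y-1)^c$ has width $\ge c$, with equality only if it has the form $\alpha Y^j(Y-1)^c$.

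\begin{Lemma}\label{plane}
(i) If $G\in M_0$ and $\delta(G)\le0$, then $G\in K$.

(ii) The vector space $\{G\in M_0\mid\delta(G)\le m\}$ has infinite dimension.
\end{Lemma}

\textbf{Proof:} (i): \emph{Step 1: If $0\ne G\in M_0$ and $\delta(G)\le0$, then $d:=\deg_XG$ is zero in $K$.}

Assume $d>0$. The exponents of $g_d$ lie in $[qd/m,(q+1)d/m]$, and by (\ref{order}) $g_d$ vanishes at $1$ to order $\ge d/m$. So $c:=d/m$ is an integer and $g_d=\alpha Y^{qc}(Y-1)^c$ with $\alpha\ne0$.

Put $i:=d-m+1=m(c-1)+1$. By (\ref{order}), $(Y-1)^c$ divides $g_i+g_d'$, so $(Y-1)^{c-1}$ divides $g_i$. Since $q+1<m$, every exponent $j$ of $g_i$ satisfies
\[q(c-1)+1\le j\le(q+1)(c-1).\]
This leaves no room for width $c-1$, so $g_i=0$. Thus $(Y-1)^c$ divides $g_d'$, which means that $c=0$ in $K$. This proves Step 1, and with it (i) in characteristic $0$.

Now let $q=p$. We may enlarge $K$ and assume it to be perfect. Suppose (i) is false, and let $G$ be a counterexample of least degree in $X$.

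\emph{Step 2: $\partial_XG=0$.}

As $p$ divides $m-1$, the operator $X\partial_X$ commutes with the substitution $Y\mapsto Y+X^{1-m}$. So by (\ref{order}) the element $X\partial_XG$ of $M_0$ also satisfies $\delta\le0$. None of its $X$-exponents is divisible by $p$. By Step 1 it is zero.

\emph{Step 3: $\partial_YG=0$.}

Suppose $H:=Y\partial_YG\in M_0$ is nonzero. We have $\delta(H)=\delta(\partial_YG)\le m$ by (\ref{order}). Let $X^dg(Y)$ now denote the part of $H$ of highest degree in $X$. Then $d>0$, and $p$ divides $d$ by Step 2. Moreover
\begin{equation}\label{nop}
\text{no exponent of $g$ is divisible by $p$.}
\end{equation}
Write $d=mc-u$ with $0\le u<m$. Since $m\equiv1$ we have $c\equiv u\pmod p$. By (\ref{order}), $(Y-1)^{c-1}$ divides $g$. The exponents of $g$ lie in the interval
\[\Bigl[\,pc-\frac{pu}{m},\ (p+1)c-\frac{(p+1)u}{m}\,\Bigr].\]
If $u=0$, both endpoints are multiples of $p$. Then $g$ has width $\le c-2$ by (\ref{nop}), which is impossible. So $u>0$. The interval now has length $<c$, and therefore
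\[g=\alpha Y^{pc-k}(Y-1)^{c-1}\quad\text{with}\quad\alpha\neq0,\quad k\le\frac{pu}{m},\quad k+1\ge\frac{(p+1)u}{m}.\]
In particular $0\le k\le p-1$. Since $u>0$, $\frac mp=p+1+\frac1p$ and $\frac m{p+1}=p+\frac1{p+1}$, the two inequalities give
\[k(p+1)<u\le(k+1)p.\]
So $u-1=kp+r$ with $k\le r\le p-1$, and $c-1\equiv r\pmod p$. The coefficient of $Y^{pc}$ in $g$ is $\pm\alpha\binom{c-1}{k}=\pm\alpha\binom rk\ne0$. This contradicts (\ref{nop}).

By Steps 2 and 3, $G=G_1^p$ for a polynomial $G_1$. Then $G_1\in M_0$ and $\delta(G_1)\le0$, contrary to the choice of $G$.

(ii): Fix $c\ge1$ and put $N:=\sum_{i=0}^{mc-1}\lfloor i/m\rfloor$. The space $M_0$ contains at least $\lfloor i/m\rfloor$ monomials of $X$-degree $i$, and $c+1$ monomials of $X$-degree $mc$. So its elements of $X$-degree $\le mc$ form a space of dimension $\ge N+c+1$. By (\ref{order}), the condition $\delta\le m$ amounts to $\sum_{i=1}^{mc}(\lceil i/m\rceil-1)=N$ linear equations on this space. The solutions form a space of dimension $\ge c+1$, and $c$ was arbitrary. \hfill$\square$

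\textbf{Construction of the model:} Fix $n\ge3$, and take further variables $T$ and $\ul z=(x_3,\dots,x_{n-1})$, where $\ul z$ is empty for $n=3$. Set
\[t:=X^{-m}Y^{-q}T^m,\qquad x_1:=X^{q+1}YT^{-q}\,t,\qquad x_2:=T,\]
and $\ul x:=(x_1,\dots,x_{n-1})$. The exponent vectors of $t,x_1,x_2$ form a basis of $\Z^3$. When $X^iY^jT^l$ is written in this basis, $x_1$ has exponent $mj-qi$ and $x_2$ has exponent $(q+1)i+l-mj$. Hence
\[P:=K[\ul x,t^{\pm1}]=\bigoplus_{l\in\Z}M_l[\ul z]\,T^l.\]
Let $\wh P_0:=K[\ul x][[t]]$ and $\wh P:=\wh P_0[1/t]$. We give $\wh P$ the $t$-adic topology, in which the sets $t^N\wh P_0$ form a basis of neighborhoods of $0$. Define a $K[\ul z]$-algebra embedding
\[\psi:P\to K(\xi,\eta,\ul z)((s)),\qquad X\mapsto s^{-1},\quad Y\mapsto1+s^{m-1}+\xi s^m,\quad T\mapsto\eta s^m.\]
The leading term of $\psi(t)$ is $\eta^ms^{m(m+1)}$. The orders of $\psi(x_1)$ and $\psi(x_2)$ are $(m+1)(m-q)-1$ and $m$, both positive. So $\psi$ extends continuously to $\wh P$. It maps $\wh P_0$ to series of order $\ge0$, and $t\wh P_0$ to series of positive order. Our model is the open subring
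\[\wh R:=\{g\in\wh P\mid\ord_s\psi(g)\ge0\}.\]

\textbf{Concrete example:} In characteristic $0$ we have $m=3$, and $\psi$ is the substitution
\[x_1=\eta^2s^7,\qquad x_2=\eta s^3,\qquad t=\frac{\eta^3s^{12}}{1+s^2+\xi s^3}.\]

\begin{Prop}\label{dense}
If $\varphi:A\to\wh P$ is any ring homomorphism with dense image, then $\varphi^{-1}(\wh R)$ is not noetherian.
\end{Prop}

\textbf{Proof:} For $G\in M_l$ we have $\psi(G\ul z^\alpha T^l)\in\eta^l\ul z^\alpha K[\xi]((s))$, and this series has order $ml-\delta(G)$. So terms with different $(l,\alpha)$ cannot cancel, and
\[R:=P\cap\wh R=\bigoplus_lR_l[\ul z]\,T^l,\qquad R_l:=\{G\in M_l\mid\delta(G)\le ml\}.\]
We have $M_l\subseteq M_0\subseteq M_1$ for $l\le 0$. By Lemma \ref{plane}, $R_l=0$ for $l<0$, $R_0=K$, and $R_1$ has infinite dimension. Setting $\ul z=0$ and dropping all terms with $l\ge2$ therefore defines a surjective ring homomorphism
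\[\rho:R\to Q:=K\oplus R_1T,\qquad\text{where }(R_1T)^2=0.\]
Every subspace of $R_1T$ is an ideal of $Q$, so $Q$ is not noetherian.

The $x_i$ have degree $\ge0$ in $T$, and $t$ has degree $m\ge2$. So $\rho$ vanishes on $P\cap t\wh P_0=tK[\ul x,t]$. Since $\wh R=R+t\wh P_0$, we can extend $\rho$ to an additive map $\wh R\to Q$ which vanishes on $t\wh P_0$. This map is continuous for the discrete topology on $Q$ and multiplicative on the dense subring $R$. Thus it is a ring homomorphism. Its fibres are nonempty open subsets of $\wh P$, so each of them meets $\varphi(A)$. Hence $Q$ is a quotient of $\varphi^{-1}(\wh R)$. \hfill$\square$

\section{Quasiaffine realisation}

\textbf{Idea of construction:} Near a point at infinity of a variety we choose an arc, along which some regular function tends to $\infty$ and another one tends to $0$. A thin tube around the arc has a coordinate $t$ along the arc and coordinates $\ul x$ across it. Restriction to the tube maps regular functions into $\wh P$. The two chosen functions allow us to approximate the necessary denominators by geometric series, so the image is dense and Proposition \ref{dense} applies.

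\begin{Prop}\label{transfer}
Let $A$ be a subfinite $K$-algebra whose quotient field $F$ has transcendence degree $n\ge3$, and let $A_0,h_0$ be as in Lemma \ref{chart}. Let $(C,t,h)$ be a chart for some divisorial valuation, and let $w$ be a closed point of $\Spec C/tC$ with residue field $K'$. Then $F$ has a divisorial valuation $v$ with the following properties.

(a) $A\cap\GO_v$ is not noetherian.

(b) $v(A_0\sm\{0\})=\Z$, and the elements of $A_0$ of positive value generate the unit ideal of $A_0$.

(c) $\GO_v$ dominates the local ring of $\Spec C$ at $w$.

(d) The residue field of $v$ is $K'(\xi,\eta,\ul z)$, and $t=\sigma^2\tau$ with $\sigma,\tau\in\GO_v$, where $\tau$ has residue $\eta$.
\end{Prop}

\textbf{Proof:} We use the model of Section \ref{model} over the field $K'$. Extend $t$ to a regular system of parameters $t,u_1,\dots,u_{n-1}\in C$ at $w$. By Cohen's theorem (\cite{Ma}, Thm.~29.7) the completed local ring is $K'[[t,u_1,\dots,u_{n-1}]]$.\footnote{If $K'|K$ is inseparable, the coefficient field need not contain $K$. This does no harm, as we only need ring homomorphisms.} Choose $k\ge0$ with $a:=h^ku_1\in A_0$, and let $e$ be as in Lemma \ref{chart}. The substitution
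\[t\mapsto t,\qquad u_1\mapsto t^{ke+1}(1+tx_1),\qquad u_i\mapsto tx_i\quad(i\ge2)\]
maps the completed local ring to $\wh P_0$ and its maximal ideal into $t\wh P_0$. It induces a homomorphism
\[\varphi:A_0[1/h]=C[1/t]\to\wh P,\qquad\text{with }\varphi(c)\in c(w)+t\wh P_0\text{ for }c\in C.\]

We claim that $\varphi(A_0)$ is dense. Let $D$ be its closure, a subring of $\wh P$. Let $\beta\in K'^*$ be the value of the unit $t^eh$ at $w$, and put $\gamma:=\beta^{ke+1}$. Then
\[\varphi(h)\in t^{-e}(\beta+t\wh P_0),\qquad\varphi(a)\in t(\beta^k+t\wh P_0),\qquad\varphi(a^eh)\in\gamma+t\wh P_0.\]
As $K'|K$ is finite, there is a polynomial $\Phi$ over $K$ with $\gamma\,\Phi(\gamma)=1$. The elements
\[h^*:=a^e\,\Phi(a^eh)\qquad\text{and}\qquad a':=1-hh^*\]
lie in $A_0$, and $\varphi(a')\in t\wh P_0$. Hence
\[\varphi(h)^{-1}=\sum_{j\ge0}\varphi(h^*a'^j)\in D.\]
So $D$ contains $\varphi(C[1/t])$. In particular it contains $t^{\pm1}$, all $x_i$, and an element of each class $\alpha+t\wh P_0$ with $\alpha\in K'$. Thus every $g(\ul x)t^j$ with $0\ne g\in K'[\ul x]$ and $j\in\Z$ is the leading term of an element of $D$. Successive approximation gives $D=\wh P$, as claimed.

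Put $\chi:=\psi\circ\varphi$. By density, every leading term of an element of $\psi(P)$ is also the leading term of an element of $\chi(A_0)$. The quotient field of $\psi(P)$ is $K'(s,\xi,\eta,\ul z)$. So on the quotient field of $\chi(A_0)$ the valuation $\ord_s$ has value group $\Z$ and residue field $K'(\xi,\eta,\ul z)$. It is trivial on $\chi(K)$, which reduces to $K\subseteq K'$. Therefore $\chi(A_0)$ has transcendence degree at least $n$ over $\chi(K)$, and $\chi$ is injective. We extend $\chi$ to $F$ and obtain the divisorial valuation $v:=\ord_s\circ\chi$.

Since $A\cap\GO_v=(\varphi|_A)^{-1}(\wh R)$, (a) follows from Proposition \ref{dense}. The semigroup $v(A_0\sm\{0\})$ generates the group $\Z$ and contains $v(a)>0$ and $v(h)<0$, so it equals $\Z$. The elements $a,a'$ have positive value and generate the unit ideal. This proves (b). Property (c) holds by construction. Finally, $\chi(t)$ has leading term $\eta^ms^{m(m+1)}$. For (d) choose $\sigma\in F$ with leading term $\eta^{(m-1)/2}s^{m(m+1)/2}$ and put $\tau:=t/\sigma^2$. \hfill$\square$

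\begin{Lemma}\label{glue}
Let $v$ be a divisorial valuation with property (b), let $(C',t',h')$ be a chart for $v$, and put $W:=\Spec A_0$. Then there are a f.g.\ algebra $B_0\subseteq A_0\cap\GO_v$ and $b\in B_0$ with $v(b)=0$, such that $W$ and $W':=\Spec C'[1/b]$ are open subvarieties of $\Spec B_0$. Their union $U$ satisfies
\[U\sm W=\{t'=0\}\subset W'\qquad\text{and}\qquad\GO(U)=A_0\cap\GO_v.\]
\end{Lemma}

\textbf{Proof:} Choose finitely many generators $a_j$ of $A_0$ and $c_j$ of $C'$. By (b) there are finitely many nonzero $b_i\in A_0$ of positive value which generate the unit ideal. Choose $0\ne b\in A_0$ with $bc_j\in A_0$ for all $j$. By (b) we can multiply $b$ by an element of $A_0$ so that $v(b)=0$. For large $N$,
\[B_0:=K[\,b_i,\ b_i^Na_j,\ b,\ bc_j\,]\ \subseteq\ A_0\cap\GO_v\ \subseteq\ C'.\]
We have $B_0[1/b_i]=A_0[1/b_i]$ and $B_0[1/b]=C'[1/b]$. So $W$ is identified with the open subset $\bigcup_i\{b_i\ne0\}$ of $\Spec B_0$, and $W'$ with $\{b\ne0\}$. The intersection is $\Spec A_0[1/b]$. The ring $A_0[1/b]$ contains $C'$ and $h'$, hence also $1/t'$, so it equals $C'[1/b,1/t']$. This gives the description of $U\sm W$. Finally $\GO(U)=A_0\cap C'[1/b]=A_0\cap\GO_v$. \hfill$\square$

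\begin{Thm}\label{quasi}
Let $K$ be any field and $V$ an affine $K$-variety of dimension $\ge3$. Then $V$ is an open subvariety of a quasiaffine $K$-variety $U$ such that $U\sm V$ is an irreducible regular divisor contained in $U_{reg}$, and $\GO(U)$ is not noetherian.
\end{Thm}

\textbf{Proof:} Take $A=A_0=K[V]$ and $h_0=1$. A prime divisor at infinity on the normalisation of a projective closure of $V$ defines a divisorial valuation whose ring does not contain $A$. Choose a chart for it and any closed point $w$ of $\{t=0\}$. Now apply Proposition \ref{transfer} and Lemma \ref{glue}. \hfill$\square$

If $V$ is normal, or regular, then so is $U$. By Summary \ref{sum} (ii), no such $U$ exists for a normal $V$ of dimension $\le2$.

\section{Semialgebraic realisation}

Now let $K=\R$. We choose the point $w$ at the end of a given unbounded set. Our semialgebraic set will be a small ball in $U(\R)$ around a point of the new divisor, with the divisor removed.

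\begin{Prop}\label{real}
Let $A$ be a subfinite $\R$-algebra of transcendence degree $\ge3$, and let $A_0,h_0$ be as in Lemma \ref{chart}. Put $W:=\Spec A_0$, and let $\Omega\subseteq W(\R)$ be admissible and unbounded. Then there is an $f\in A_0$ such that
\[\Sigma:=\{y\in W(\R)\mid f(y)>0\}\ \subseteq\ \Omega\cap\{h_0\ne0\},\]
and such that the ring $\{g\in A\mid g\text{ is bounded on }\Sigma\}$ is not noetherian.
\end{Prop}

\textbf{Proof:} \emph{Step 1: The choice of $w$.} We use resolution of singularities as in \cite{PS1}, Thm.~4.5, and in the Appendix of \cite{Kr}. Let $\overline W$ be a projective closure of $W$. Let $Z\subsetneq\overline W$ be a Zariski-closed set containing $\overline W\sm W_{reg}$ and the boundary of $\Omega$. By \cite{Hi} there is a nonsingular projective variety $\wt W$ with a morphism $\mu:\wt W\to\overline W$, which is an isomorphism over $\overline W\sm Z$, such that $D:=\mu^{-1}(Z)$ is a divisor with simple normal crossings.

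The set $\Omega\sm Z$ is unbounded, and it is open and closed in $(\wt W\sm D)(\R)$. As $\wt W(\R)$ is compact, this set has a limit point in $\mu^{-1}(\overline W\sm W)$, which is a union of components of $D$. Let $E_0$ be one of these components through the limit point. In a small coordinate cube around the point, $D$ is a union of coordinate hyperplanes. They divide the cube into connected sectors. The set $\Omega\sm Z$ meets one of the sectors and hence contains it. This sector has a face in $E_0$. So along a nonempty open subset of $E_0(\R)$, which is Zariski-dense in $E_0$, the set $\Omega$ contains one side of $E_0$.

The valuation $\ord_{E_0}$ is divisorial. Its ring does not contain $A_0$, since its center on $\overline W$ lies outside $W$. Let $(C,t,h)$ be a chart for it. The varieties $\Spec C$ and $\wt W$ agree near the generic points of $\{t=0\}$ and $E_0$. So, after replacing $t$ by $-t$ if necessary, there are a real point $w$ of $\{t=0\}$ and a neighborhood $\Nb$ of $w$ in $(\Spec C)(\R)$ with
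\begin{equation}\label{side}
\Nb\cap\{t>0\}\ \subseteq\ \Omega\cap\{h_0\neq0\}.
\end{equation}
Here $\Spec C[1/t]$ is identified with $\{h\ne0\}\subseteq W$.

\emph{Step 2: The choice of $f$.} Let $v,\sigma,\tau$ be given by Proposition \ref{transfer}, with $K'=\R$. Choose a chart $(C',t',h')$ for $v$ with $C[\sigma,\tau]\subseteq C'$, and apply Lemma \ref{glue}. Put $E:=\{t'=0\}\subset W'$. By (c), the morphism $W'\to\Spec C$ maps $E$ to $w$. By (d), $E$ has function field $\R(\xi,\eta,\ul z)$ and $\tau|_E=\eta$. So $E$ has a real point $w'$ with $\tau(w')>0$.

Let $\Nb'\subseteq W'(\R)$ be a compact neighborhood of $w'$ which is mapped into $\Nb$ and on which $\tau>0$. On $\Nb'\sm E\subseteq W(\R)$ we have $t=\sigma^2\tau\ge0$. We also have $t\ne0$ there, because $h$ is regular on $W$ and $t^eh$ is a unit of $C$. By (\ref{side}),
\[\Nb'\sm E\ \subseteq\ \Omega\cap\{h_0\ne0\}.\]
Let $g_1,\dots,g_r$ generate $B_0$, and set
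\[f:=\varepsilon-\sum_{i=1}^r\bigl(g_i-g_i(w')\bigr)^2\ \in\ B_0\subseteq A_0.\]
For small $\varepsilon>0$, the subset $\Nb'':=\{f>0\}$ of $(\Spec B_0)(\R)$ is an open neighborhood of $w'$ contained in $\Nb'$. Then $\Sigma=\Nb''\sm E$, which gives the required inclusion.

\emph{Step 3: The bounded elements.} Let $0\ne g\in A\subseteq C'[1/t']$, and write $g=(t')^{v(g)}g_0$ with $g_0\in C'\sm t'C'$. If $v(g)\ge0$, then $g$ is continuous on the compact set $\Nb'$, hence bounded on $\Sigma$. Suppose $v(g)<0$. Since $E$ is nonsingular, $\Nb''\cap E$ is Zariski-dense in $E$, so it contains a point where $g_0\neq0$. Since $W'$ is nonsingular, this point is a limit of points of $\Sigma$. So $g$ is unbounded on $\Sigma$. The ring in question is therefore $A\cap\GO_v$, which is not noetherian by (a). \hfill$\square$

\begin{Thm}\label{main}
Let $V$ be an affine $\R$-variety.

(i) If $\dim V\ge3$ and $S_1$ is admissible and unbounded, then there is an $f\in\R[V]$ such that $S:=\{y\in V(\R)\mid f(y)>0\}$ is contained in $S_1$ and $B_V(S)$ is not noetherian.

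(ii) Let $S_0\subset S_1$ be admissible, with $B_V(S_0)\ne B_V(S_1)$ and $\td_\R B_V(S_0)\ge3$. Then there is an admissible $S$ with $S_0\subseteq S\subseteq S_1$ such that $B_V(S)$ is not noetherian.
\end{Thm}

\textbf{Proof:} (i): This is Proposition \ref{real} with $A=A_0=\R[V]$, $h_0=1$ and $\Omega=S_1$.

(ii): The algebra $A:=B_V(S_0)$ is subfinite. Choose $A_0,h_0$ as in Lemma \ref{chart}. Enlarging $A_0$ inside $A$, we may assume that it contains an element $g$ which is unbounded on $S_1$. Let $\pi:V\to W:=\Spec A_0$ be the induced dominant morphism. By generic smoothness, $\pi$ is smooth on a dense Zariski-open subset $V^\circ$ of $V_{reg}\cap\pi^{-1}(W_{reg})$. So $\pi$ is an open map on $V^\circ(\R)$, and $\Omega:=\pi(S_1\cap V^\circ)$ is admissible. As $S_1\cap V^\circ$ is dense in $S_1$, the function $g$ is unbounded on $\Omega$.

Take $f$ and $\Sigma$ from Proposition \ref{real}, and put $S:=S_0\cup(S_1\cap\{f>0\})$. Since $\Sigma\subseteq\Omega$, the morphism $\pi$ maps $S_1\cap\{f>0\}$ onto $\Sigma$. Since $A\subseteq A_0[1/h_0]$ and $h_0$ has no zero on $\Sigma$, an element of $A$ is bounded on $S_1\cap\{f>0\}$ exactly if it is bounded on $\Sigma$. So $B_V(S)$ is the ring of Proposition \ref{real}. \hfill$\square$

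Theorem \ref{main} does not require $V$ to be normal. For normal $V$ it is exactly complementary to Zariski's theorem.

\begin{Char}\label{char}
Let $V$ be a normal affine $\R$-variety, and let $S_0\subset S_1$ be admissible sets with $B_V(S_0)\ne B_V(S_1)$. The following are equivalent:

(i) $B_V(S)$ is f.g.\ for every admissible $S$ with $S_0\subseteq S\subseteq S_1$.

(ii) $B_V(S)$ is noetherian for every such $S$.

(iii) $\td_\R B_V(S_0)\le2$.

Consequently, all admissible subsets of a normal affine $\R$-variety $V$ have f.g.\ rings of bounded polynomials if and only if $\dim V\le2$ or $V_{reg}(\R)$ is bounded.
\end{Char}

\textbf{Proof:} Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{main} (ii). If (iii) holds, then $B_V(S)\subseteq B_V(S_0)$ has transcendence degree $\le2$, so it is f.g.\ by Summary \ref{sum}.

For the last sentence: if $V_{reg}(\R)$ is bounded, all the rings equal $\R[V]$. Otherwise take $S_0=\emptyset$ and $S_1=V_{reg}(\R)$. \hfill$\square$

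\section{Appendix}

\subsection*{Examples of small degree in $\R^3$}

\begin{Prop}\label{small}
Let $S\subset\R^3$ be defined by $x,y,z>0$ and
\begin{gather*}
(x+y)z<1,\qquad y(2x-3y)<z,\qquad x(2y-3x)<z,\\
(y-x)(2y-x)>1,\qquad(y-x)(2x-y)<1+z.
\end{gather*}
Let $S'\subset\R^3$ be defined by the single inequality
\[z^2(y^2-x^2-2)^2+(x^2+y^2)^2(z-xy)^2+1<(x+y)^2.\]
Then $B_{\R^3}(S)$ and $B_{\R^3}(S')$ are isomorphic and not noetherian.
\end{Prop}

\textbf{Proof:} Consider three families of arcs in the variable $\lambda$, with parameters $\xi,\eta$:
\[\gamma_1=\Bigl(\lambda,\frac{\xi}{\lambda^2},\frac\eta\lambda\Bigr),\qquad
\gamma_2=\Bigl(\frac{\xi}{\lambda^2},\lambda,\frac\eta\lambda\Bigr),\qquad
\gamma_3=\Bigl(\lambda,\ \lambda+\frac1\lambda+\frac{\xi}{\lambda^2},\ \frac\eta\lambda\Bigr).\]
Let $B$ be the ring of all $g\in\R[x,y,z]$ with $g\circ\gamma_k\in\R[\xi,\eta,\lambda^{-1}]$ for $k=1,2,3$. Comparing powers of $\eta$ shows that $B$ is graded by the degree in $z$.

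We use Section \ref{model} with $m=3$, $x=X$ and $y=XY$. Then $M_0$ is spanned by the $x^ay^b$ with $a\le2b$ and $b\le2a$. So it consists of the polynomials in $x,y$ which satisfy the conditions for $k=1,2$. The degree of $G\circ\gamma_3$ in $\lambda$ is $\delta(G)$. By Lemma \ref{plane}, the part of $B$ of degree $0$ is $\R$, and the part of degree $3$ has infinite dimension. Distinct subspaces of the latter generate distinct ideals, so $B$ is not noetherian.

A subset of $\R^3$ has $B$ as its ring of bounded polynomials if it has these two properties:
\begin{enumerate}
\item[(A)] Outside a bounded set, all its points have the form $\gamma_k(\lambda,\xi,\eta)$ with $|\lambda|\ge1$ and with $\xi,\eta$ in a fixed bounded interval.
\item[(B)] For each $k$ and each $(\xi,\eta)$ in some nonempty open set, it contains $\gamma_k(\lambda,\xi,\eta)$ for all large $\lambda$.
\end{enumerate}
Indeed, (A) makes the elements of $B$ bounded. By (B), if $g$ is bounded, the coefficient of each positive power of $\lambda$ in $g\circ\gamma_k$ vanishes on an open set, hence identically.

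\emph{The set $S$.} Substitution shows that (B) holds for $0<2\xi<\eta<\frac12$. Since $(y-x)(2y-x)>1$, the sum $x+y$ stays away from $0$ on $S$, and $0<z<1/(x+y)$. So for (A) we may assume that $x+y$ is large.

If $y\le\frac35x$, then $2x-3y\ge x/5$, so $0<y<5/x^2$ and we are on $\gamma_1$. In the same way $x\le\frac35y$ leads to $\gamma_2$. In the remaining case $2y-x>x/5$ and $2x-y>x/3$. The last two inequalities then give $0<d<3(1+z)/x$ for $d:=y-x$, and they can be rewritten as
\[1-2d^2<dx<1+z+d^2.\]
So $d=1/x+O(x^{-2})$ and we are on $\gamma_3$.

\emph{The set $S'$.} The automorphism $z\mapsto z+xy$ turns the inequality into
\[(xy+z)^2(y^2-x^2-2)^2+r^4z^2+1<(x+y)^2,\qquad r:=\sqrt{x^2+y^2}.\]
We check (A) and (B) for this set. Substitute $\gamma_k$, divide by $\lambda^2$ and let $\lambda\to\infty$. The limit is $(\xi+\eta)^2+\eta^2<1$ for $k=1,2$, and $4\xi^2+4\eta^2<4$ for $k=3$. So (B) holds for small $\xi,\eta$.

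On the set we have $|x+y|>1$ and $|z|<|x+y|/r^2\le\sqrt2/r$. So for (A) we may assume that $r$ is large. Then $|z(y^2-x^2-2)|\le2|x+y|$, and hence
\[|xy|\,|y^2-x^2-2|<3|x+y|.\]
If $|y|\le|x|/2$ this gives $y=O(x^{-2})$, and if $|x|\le|y|/2$ it gives $x=O(y^{-2})$. In the remaining case $|xy|\ge\frac25r^2$, and division by $|x+y|$ gives
\[y-x=\frac2{x+y}+O(r^{-2}).\]
As $|x+y|>1$, the difference $y-x$ is bounded. So $x+y=2x+O(1)$, and $y-x=1/x+O(x^{-2})$. \hfill$\square$

\begin{Rem}
For a nonempty open convex set $S\subseteq\R^n$, the ring $B_{\R^n}(S)$ is generated by linear forms. This is clear if $S$ is bounded. Otherwise $S+\R_{\ge0}a\subseteq S$ for some $a\ne0$. Bounded polynomials are then constant in the direction $a$, so we can project along $a$ and use induction on $n$. Hence a system of strict linear inequalities always gives a f.g.\ ring, and the degree $2$ in Proposition \ref{small} is optimal. So is the dimension $3$, by \cite{PS1}.

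Now consider a single inequality $f>0$. If the leading form of $f$ takes a positive value, then $\{f>0\}$ contains an open cone up to a bounded set, and only constants are bounded on it. This covers odd degree. Every remaining $f$ of degree $2$ is concave, so $\{f>0\}$ is convex. The least degree of a polynomial $f$ for which $B_{\R^3}(\{f>0\})$ is not f.g.\ is therefore $4$ or $6$. We have not been able to decide which.
\end{Rem}

\end{document}
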